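\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\cf}{{\it cf.}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Retracting Zoll Finsler projective planes]{A short proof of the retraction theorem for Zoll Finsler projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sabourau's theorem that the curvature flow induces a strong deformation retraction of the space of Zoll Finsler projective planes onto the round one. A comparison with infinitesimal rotations shows that the evolving family of geodesics does not degenerate, even in infinite time. The metrics are then obtained by solving $F+F''=m$ on each tangent circle. Grayson's theorem is the only deep result used.
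\end{abstract}

\maketitle

\section{Introduction}

A Finsler metric is \emph{Zoll} if its geodesics are simple, closed and of equal length, \cf~\cite{besse}. All Finsler metrics in this article are smooth, reversible and quadratically convex. On~$\RP^2$, Riemannian Zoll metrics have constant curvature, whereas Finsler ones come in infinite-dimensional families, \cf~\cite[Appendix]{sab}. Let $\ZZ$ be the space of Zoll Finsler metrics on~$\RP^2$ with geodesics of length~$\pi$, with the $C^\infty$ topology. Let $g_0\in\ZZ$ be the round metric, regarded as a field of norms.

\medskip

Our purpose is to give a simpler proof of the following result of Sabourau \cite[Theorem~1.1]{sab}, including its description of the geodesics.

\begin{theorem}\label{theo:main}
The curvature flow of~$g_0$ induces a strong deformation retraction of~$\ZZ$ onto~$\{g_0\}$. More precisely, there is a continuous map $(F,t)\mapsto F_t$ from $\ZZ\times[0,\infty]$ to~$\ZZ$, with $F_0=F$ and $(g_0)_t=g_0$, such that
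\begin{enumerate}
\item for $t<\infty$, the geodesics of~$F_t$ are the images of the geodesics of~$F$ under the curvature flow at time~$t$;
\item the geodesics of~$F_\infty$ are the projective lines, and $(1-\tau)F_\infty+\tau g_0$ lies in~$\ZZ$ for $0\le\tau\le1$.
\end{enumerate}
\end{theorem}

The proof in~\cite{sab} first determines the intersection pattern of the geodesics and counts the zeros of Jacobi fields following LeBrun and Mason~\cite{LM}. It then deforms the geodesic flow through circle actions, using the theorems of Gage~\cite{gage} and Grayson~\cite{grayson} and Angenent's theorem on zero sets~\cite{ang88}. Finally, it returns to metrics by an averaging construction, Weinstein's volume formula and the Crofton formulas of \'Alvarez Paiva and Berck, \cf~\cite{AB}. The idea of flowing all the lines of a smooth projective plane appears earlier in the work of Hsu~\cite{hsu}, where the main effort goes into showing that the family converges smoothly and that its limit is nondegenerate. See~\cite{NS} for an analogue on the torus.

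\medskip

We keep the plan of~\cite{hsu,sab}, which the statement dictates: flow the geodesics, show that their lifts still foliate the unit tangent bundle, and find a metric for them. The maps~$\Psi_t$ below and the final linear interpolation also come from~\cite{sab}. The simplification rests on two observations.

The first is that \emph{the rotations of the sphere make transversality uniform in time}. Suppose that two lines cross once, transversally. The same holds after a small rotation of one of them, and the flow commutes with rotations. If the angle between the evolving lines became small, a small rotation would make them tangent. So an argument that excludes tangencies in finite time also bounds the angle from below for all time. Proposition~\ref{prop:key} is the infinitesimal form of this remark, and it settles nondegeneracy at $t=\infty$ without any asymptotic analysis. The rotations also dispose of zeros of order greater than three, so Taylor's formula replaces the theorem of~\cite{ang88}.

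The second is that \emph{one can simply transport the differential of the Hilbert form}. We define $F_t$ by $\Psi_t^*\,d\alpha_{F_t}=d\alpha_F$. This equation has an explicit solution, and it shows at once that lengths are preserved. No intersection count, averaging, volume formula or integral geometry is needed.

What remains is the smooth convergence of the family, which we get from the inverse function theorem. Besides textbook material, we quote only Theorem~\ref{theo:flow}, namely the well-posedness of the curvature flow and Grayson's theorem for a single curve.

\section{Preliminaries}

In this section, we fix notation and state the facts we use about the curvature flow. We work on the unit sphere $S^2\subset\R^3$, and view metrics on~$\RP^2$ as antipodally invariant metrics on~$S^2$. A map~$u$ defined on $S^1=\R/2\pi\Z$ is called \emph{odd} if $u(\theta+\pi)=-u(\theta)$.

\medskip

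Let $U=\{(x,v)\in S^2\times S^2\mid x\cdot v=0\}$ be the round unit tangent bundle. With $n=x\times v$, the forms $a=v\cdot dx$, $b=n\cdot dx$ and $c=n\cdot dv$ make up a coframe of~$U$, and
\[
da=c\wedge b,\qquad db=a\wedge c.
\]
Let $R_\beta:U\to U$ rotate~$v$ by the angle~$\beta$, and let $\iota=R_\pi$. The pull-back by~$\iota$ takes $(a,b,c)$ to $(-a,-b,c)$. For a function~$f$ on~$U$, we write $f'=\partial_\beta(f\circ R_\beta)|_{\beta=0}$. This is the coefficient of~$c$ in~$df$.

For a regular curve~$\gamma$ in~$S^2$, denote by $s$, $T$, $N=\gamma\times T$ and~$\kappa$ its round arclength, unit tangent, unit normal and curvature. Thus, $T_s=\kappa N-\gamma$ and $N_s=-\kappa T$. Along the \emph{lift} $\hat\gamma=(\gamma,T)$ of~$\gamma$ to~$U$, we have
\begin{equation}\label{eq:lift}
(a,b,c)=(1,0,\kappa)\,ds.
\end{equation}

\begin{definition}
We identify a \emph{Finsler metric} on~$S^2$ with its restriction to~$U$. This is a smooth function $F>0$ with $F\circ\iota=F$ (reversibility) and $F+F''>0$ (quadratic convexity). Its \emph{Hilbert form} is
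\[
\alpha_F=F\,a+F'\,b.
\]
The $F$-length of~$\gamma$ is $\int_{\hat\gamma}\alpha_F$. The Euler--Lagrange equation says that $\gamma$ is a geodesic, up to parametrization, if and only if $\hat\gamma$ is tangent to $\ker d\alpha_F$. The formulas for $da$ and~$db$ give
\begin{equation}\label{eq:dalpha}
d\alpha_F\equiv(F+F'')\,c\wedge b \pmod{a\wedge b}.
\end{equation}
\end{definition}

The \emph{curvature flow} is the equation $\partial_t\gamma=\kappa N$ for curves $\gamma^t:S^1\to S^2$.

\begin{theorem}\label{theo:flow}
The curvature flow has the following properties.
\begin{enumerate}
\item \textup{(Well-posedness, \cf~\cite{angI,angS}.)} Every smooth embedding is the initial value of a unique maximal smooth solution. If the initial curve depends smoothly on a point of a compact manifold~$P$ and the solutions exist on~$[0,t_0]$, they form a smooth map on $P\times S^1\times[0,t_0]$. This map depends continuously on the initial family in the $C^\infty$ topology.
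\item \textup{(Grayson~\cite{grayson}.)} The solution stays embedded. Either it shrinks to a point in finite time, or it exists for all time and $\kappa$ tends uniformly to zero with all its arclength derivatives.
\end{enumerate}
\end{theorem}

By uniqueness, the flow commutes with isometries and reparametrizations. In particular, an odd embedding stays odd. It cannot shrink to a point, so its flow exists for all $t\ge0$.

\medskip

Consider solutions depending on a parameter~$\lambda$, and let $J=\partial_\lambda\gamma$. The \emph{normal variation} $Y=J\cdot N$ satisfies
\begin{equation}\label{eq:lin}
Y_t=Y_{ss}+(1+\kappa^2)\,Y.
\end{equation}
Indeed, $J_t\cdot N=\partial_\lambda\kappa=Y_{ss}+(1+\kappa^2)Y+\kappa_s\,J\cdot T$ by the variation formula for the curvature, while $J\cdot N_t=-\kappa_s\,J\cdot T$. Rotating a given solution, with $J=\gamma\times w$, we see that \emph{$w\cdot T$ solves~\eqref{eq:lin} for every $w\in\R^3$}.

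\section{Jacobi fields and infinitesimal rotations}

In this section, we show that normal Jacobi fields have a single zero modulo~$\pi$, and that under~\eqref{eq:lin} this zero stays simple, uniformly in time.

\medskip

Given $F\in\ZZ$ and $\xi\in U$, let $\gamma_\xi$ be the $F$-geodesic of~$S^2$ with unit $F$-speed and $\hat\gamma_\xi(0)=\xi$.

\begin{lemma}\label{lem:jacobi}
The curve $\gamma_\xi$ is an odd embedding of~$S^1$. For $\eta\in T_\xi U$, the odd function $Y=\partial_\eta\gamma_\xi\cdot N$ either vanishes identically or has exactly one zero modulo~$\pi$, which is simple.
\end{lemma}

\begin{proof}
A shortest noncontractible loop of~$(\RP^2,F)$ is a closed geodesic, hence one of the simple geodesics of length~$\pi$. These form a connected family, so they are all noncontractible. Therefore, $\gamma_\xi$ is an odd embedding. Its arcs of length~$\pi$ join antipodal points, so they are minimizing. By Jacobi's theorem, \cf~\cite{BCS}, it has no conjugate points less than~$\pi$ apart.

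Being odd, $Y$ has a zero. Suppose that it has a multiple zero, or two zeros less than~$\pi$ apart. For suitable constants $\mu$ and~$\nu$, the same is then true of the Jacobi field $\partial_\eta\gamma_\xi-(\mu+\nu\theta)\,\partial_\theta\gamma_\xi$. This field must vanish identically, and so must~$Y$.
\end{proof}

The next result is the main step. The polynomials in~\eqref{eq:taylor} are the Hermite polynomials of degrees two and three, whose use in counting zeros goes back to Sturm~\cite{sturm}.

\begin{proposition}\label{prop:key}
Let $Y$ be a smooth odd solution of~\eqref{eq:lin} along the flow of an odd embedding. Suppose that $Y(\cdot,0)$ has exactly one zero modulo~$\pi$, which is simple. Then there is $\varepsilon>0$ such that
\[
Y^2+Y_s^2\ge\varepsilon^2\quad\text{on } S^1\times[0,\infty).
\]
\end{proposition}

\begin{proof}
For $w\in\R^3$, the function $u^w=Y-w\cdot T$ is an odd solution of~\eqref{eq:lin}. Given $w$ and a point~$(\theta,t)$, consider the vector
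\begin{equation}\label{eq:star}
w^*=w+(u^w\,T-u^w_s\,\gamma)(\theta,t).
\end{equation}
Since $T_s=\kappa N-\gamma$, the function $u^{w^*}(\cdot,t)$ has a multiple zero at~$\theta$.

Choose $\varepsilon>0$ so that $u^w(\cdot,0)$ has only simple zeros for $|w|\le2\varepsilon$, and let $r(t)=\varepsilon(1+e^{-t})$. We claim that \emph{$u^w(\cdot,t)$ has only simple zeros whenever $|w|\le r(t)$}. The proposition follows by taking $w=0$ in~\eqref{eq:star}, as the claim forces $Y^2+Y_s^2=|w^*|^2>r(t)^2$.

If the claim fails, there is by compactness a first time $t_0>0$ at which some $u=u^{w}$ with $|w|\le r(t_0)$ has a multiple zero. On the connected set of pairs $(\tilde w,t)$ with $t<t_0$ and $|\tilde w|\le r(t)$, the zeros of $u^{\tilde w}(\cdot,t)$ are simple, so their number is constant. Hence, $u(\cdot,t)$ has exactly one zero modulo~$\pi$ for every $t<t_0$.

Near the multiple zero, use as a time-independent coordinate the arclength~$\sigma$ of~$\gamma^{t_0}$, measured from this zero. At $(0,t_0)$ we have $u=u_\sigma=0$, so \eqref{eq:lin} gives $u_t=u_{\sigma\sigma}$ and $u_{\sigma t}=u_{\sigma\sigma\sigma}$. Call these two numbers $A$ and~$B$. By Taylor's formula, uniformly for $|y|\le3$,
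\begin{equation}\label{eq:taylor}
u(\delta y,t_0-\delta^2)=A\,\delta^2\Big(\frac{y^2}{2}-1\Big)+B\,\delta^3\Big(\frac{y^3}{6}-y\Big)+O(\delta^4).
\end{equation}
Each of the two polynomials changes sign at least twice in~$(-3,3)$. If $(A,B)\neq(0,0)$, then for small $\delta>0$ the function $u(\cdot,t_0-\delta^2)$ has two zeros in $(-3\delta,3\delta)$, which is impossible.

Thus $A=B=0$, that is, $u(0,t)$ and $u_s(0,t)$ are $O((t_0-t)^2)$. Apply~\eqref{eq:star} at the point $\sigma=0$ and at a time~$t$ slightly less than~$t_0$. Since $\frac{dr}{dt}(t_0)<0$, we get
\[
|w^*|\le r(t_0)+O((t_0-t)^2)\le r(t).
\]
But $u^{w^*}(\cdot,t)$ has a multiple zero. This contradicts the choice of~$t_0$.
\end{proof}

\section{Curvature flow and diffeomorphisms of the unit tangent bundle}

In this section, we show that the flows~$\gamma^t_\xi$ of the geodesics~$\gamma_\xi$ define an isotopy of~$U$ parametrized by $t\in[0,\infty]$.

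\medskip

We start near the equator. The \emph{graph} of an odd function~$h(\varphi)$ is the radial projection to~$S^2$ of the curve $(\cos\varphi,\sin\varphi,h(\varphi))$. The elements of $E=\operatorname{span}(\cos,\sin)$ have great circles as graphs. Up to parametrization, the curvature flow of graphs reads
\begin{equation}\label{eq:graph}
h_t=D\,(h_{\varphi\varphi}+h),\qquad D=\frac{(1+h^2)^2}{1+h^2+h_\varphi^2}.
\end{equation}
Let $H^k$ be the Sobolev space of odd functions on~$S^1$, and let $C_b$ stand for bounded continuous maps. The following lemma is proved in the manner of Irwin's proof of the stable manifold theorem~\cite{irwin}; see~\cite{BCF} for the same method on finite time intervals.

\begin{lemma}\label{lem:ift}
Let $k\ge4$. For $h_0$ in a neighborhood~$\mathcal O_k$ of~$0$ in~$H^k$, the equation~\eqref{eq:graph} has a solution $h=p+e^{-t}z$ with initial value~$h_0$, where $(p,z)\in E\times C_b(\R_+,H^k)$ depends smoothly on~$h_0$.
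\end{lemma}

\begin{proof}
Let $W$ be the Hilbert space of those $z\in L^2(\R_+,H^{k+1})$ with $z_t\in L^2(\R_+,H^{k-1})$. It embeds continuously in $C_b(\R_+,H^k)$. We must solve $\Phi(p,z)=(0,h_0)$, where $\Phi:E\times W\to L^2(\R_+,H^{k-1})\times H^k$ is given by
\[
\Phi(p,z)=\big(z_t-z-D\,(z_{\varphi\varphi}+z),\ p+z(0)\big)
\]
and $D$ is evaluated at $h=p+e^{-t}z$. The map~$\Phi$ is smooth near~$0$, because functions of Sobolev class $k-1$ on~$S^1$ form a Banach algebra. It vanishes at~$0$, where its differential is
\[
(p,z)\mapsto(z_t-z_{\varphi\varphi}-2z,\ p+z(0)).
\]
By the inverse function theorem, it suffices to show that every pair $(f,h_0)$ has a unique preimage under this linear map.

On the Fourier mode of odd order~$\ell$, the equation is $\dot z_\ell+\lambda z_\ell=f_\ell$ with $\lambda=\ell^2-2$. For $|\ell|=1$, its only $L^2$ solution is $z_\ell(t)=-\int_t^\infty e^{t-\tau}f_\ell(\tau)\,d\tau$, and the initial condition then determines~$p$. For $|\ell|\ge3$, we have $\lambda>0$, and $h_0$ prescribes~$z_\ell(0)$. The solution lies in~$L^2$, and squaring the equation gives
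\[
\int_0^\infty\big(|\dot z_\ell|^2+\lambda^2|z_\ell|^2\big)\,dt=\int_0^\infty|f_\ell|^2\,dt+\lambda\,|z_\ell(0)|^2.
\]
Multiplying by $\ell^{2k-2}$ and summing, we obtain $z\in W$.
\end{proof}

When $h_0$ is smooth, this solution describes the curvature flow of the graph of~$h_0$. Indeed, the two agree by the maximum principle as long as the evolving curve is a graph, and it remains one since $h$ is bounded in~$C^1$.

\begin{proposition}\label{prop:conv}
As $t\to\infty$, each $\gamma^t_\xi$ converges to an odd embedding~$\gamma^\infty_\xi$ onto a great circle. The map $(\xi,\theta)\mapsto\gamma^t_\xi(\theta)$ lies in $C^\infty(U\times S^1,S^2)$ and depends continuously on $(F,t)\in\ZZ\times[0,\infty]$.
\end{proposition}

\begin{proof}
Finite times are covered by Theorem~\ref{theo:flow}.(1). Fix $j\ge1$ and a point of $\ZZ\times U$. As $U$ is compact, it is enough to prove convergence with $j$ derivatives in~$(\xi,\theta)$, uniformly for $(F,\xi)$ near this point.

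The length of the corresponding curve does not increase. By Theorem~\ref{theo:flow}.(2), at a large time~$t_0$ the curve is as $C^{j+3}$-close as we wish to some great circle, around which it winds once since it is embedded. After a rotation, it is the graph of an element of~$\mathcal O_{j+3}$. The same then holds for $\gamma^{t_0}_\xi$ for all nearby~$(F,\xi)$.

We apply Lemma~\ref{lem:ift} from time~$t_0$ on. Since $H^{j+3}\subset C^{j+2}$, both $h-p$ and~$h_t$ are $O(e^{-t})$ with $j$ derivatives in~$(\xi,\varphi)$, uniformly for nearby~$(F,\xi)$. It remains to control the parametrization. The point $\gamma^t_\xi(\theta)$ moves orthogonally to the graph, so its longitude satisfies
\[
\frac{d\varphi}{dt}=-\frac{h_\varphi\,h_t}{1+h^2+h_\varphi^2}.
\]
This vector field on~$S^1$ is also $O(e^{-t})$ with $j$ derivatives in~$(\xi,\varphi)$. By Gronwall's inequality, its flow converges uniformly with $j$ derivatives, and $\log|\partial_\theta\varphi|$ stays bounded. Hence, $\gamma^t_\xi$ converges in the required sense to an embedding onto the graph of~$p$.
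\end{proof}

For $t\in[0,\infty]$, define $\Psi_t:U\to U$ by $\Psi_t(\xi)=\hat\gamma^t_\xi(0)$. This smooth map depends continuously on~$(F,t)$, and $\Psi_0$ is the identity. Since the flow commutes with reparametrizations and isometries, $\Psi_t$ commutes with~$\iota$ and with the antipodal map $(x,v)\mapsto(-x,-v)$, and
\begin{equation}\label{eq:orbits}
\Psi_t\circ\hat\gamma_\xi=\hat\gamma^t_\xi.
\end{equation}

\begin{proposition}\label{prop:diffeo}
The map $\Psi_t$ is a diffeomorphism for every $t\in[0,\infty]$.
\end{proposition}

\begin{proof}
Let $\eta\in T_\xi U$ be nonzero. If $\eta$ is tangent to~$\hat\gamma_\xi$, then $d\Psi_t(\eta)\neq0$ by~\eqref{eq:orbits}. Otherwise, let $J=\partial_\eta\gamma^t_\xi$ and $Y=J\cdot N$. We have $Y_s=N\cdot\partial_\eta T-\kappa\,J\cdot T$, so at $\theta=0$,
\begin{equation}\label{eq:jet}
Y=b\big(d\Psi_t(\eta)\big),\qquad Y_s=(c-\kappa a)\big(d\Psi_t(\eta)\big).
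\end{equation}
For $t=0$, these two numbers do not both vanish, by~\eqref{eq:lift}. Lemma~\ref{lem:jacobi} and Proposition~\ref{prop:key} then give $Y^2+Y_s^2\ge\varepsilon^2$ for all finite~$t$. The inequality passes to $t=\infty$ by Proposition~\ref{prop:conv}. By~\eqref{eq:jet}, we get $d\Psi_t(\eta)\neq0$.

Thus, $\Psi_t$ is a local diffeomorphism of the closed connected orientable manifold~$U$, hence a covering. It is homotopic to the identity, so its degree is one.
\end{proof}

\section{Recovering a Finsler metric from a two-form}

In this section, we invert the linear map $F\mapsto d\alpha_F$. The description of Finsler metrics with given geodesics by closed two-forms is a known idea, \cf~\cite{alvarez,CMS}. The following lemma is a differential counterpart of the construction of~\cite{AB}, and it has a direct proof.

\begin{lemma}\label{lem:metric}
Let $\omega=m\,c\wedge b+q\,a\wedge b$ be a closed two-form on~$U$ with $m>0$ and $\iota^*\omega=-\omega$. Then
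\begin{equation}\label{eq:F}
F=\frac12\int_0^\pi(m\circ R_\beta)\,\sin\beta\,d\beta
\end{equation}
is the unique Finsler metric on~$S^2$ with $d\alpha_F=\omega$.
\end{lemma}

\begin{proof}
The symmetry of~$\omega$ gives $m\circ\iota=m$. So $F$ is positive and $\iota$-invariant, and two integrations by parts give $F+F''=m$. Hence, $F$ is a Finsler metric. Uniqueness follows from~\eqref{eq:dalpha}, since the solutions of $f+f''=0$ satisfy $f\circ\iota=-f$.

By~\eqref{eq:dalpha}, we have $\omega-d\alpha_F=f\,a\wedge b$ for some function~$f$. This form is closed, and so is $a\wedge b$. Thus $f'=0$, and $f\,a\wedge b$ is $\iota$-invariant. But $\iota$ changes the signs of $\omega$ and~$\alpha_F$. Therefore, $f=0$.
\end{proof}

\section{Retracting Zoll Finsler projective planes}

We can now construct the retraction.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
For $F\in\ZZ$ and $t\in[0,\infty]$, let
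\[
\omega_t=(\Psi_t^{-1})^*\,d\alpha_F.
\]
This form is closed, vanishes nowhere and satisfies $\iota^*\omega_t=-\omega_t$. By~\eqref{eq:orbits}, its kernel is tangent to the lifts~$\hat\gamma^t_\xi$, which fill~$U$. Along these lifts, $b=0$ and $a\neq0$. It follows that $\omega_t=m_t\,c\wedge b+q_t\,a\wedge b$, where $m_t$ has no zero. As $m_0=F+F''>0$, we have $m_t>0$ by continuity in~$t$.

Let $F_t$ be the Finsler metric with $d\alpha_{F_t}=\omega_t$ given by Lemma~\ref{lem:metric}. By uniqueness, $F_0=F$ and $F_t$ is antipodally invariant. By Proposition~\ref{prop:conv} and~\eqref{eq:F}, it depends continuously on~$(F,t)$. Its geodesics are the odd embedded curves~$\gamma^t_\xi$, which project to simple closed curves of~$\RP^2$. The one-form $\Psi_t^*\alpha_{F_t}-\alpha_F$ is closed, hence exact because $U\simeq\RP^3$. Therefore,
\[
\int_{\hat\gamma^t_\xi}\alpha_{F_t}=\int_{\hat\gamma_\xi}\Psi_t^*\alpha_{F_t}=\int_{\hat\gamma_\xi}\alpha_F=2\pi.
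\]
The projected geodesics thus have length~$\pi$. This shows that $F_t\in\ZZ$ and proves~(1).

The geodesics of~$F_\infty$ are great circles, and every great circle occurs since there is a geodesic in every direction. The conditions defining a Finsler metric are convex, and $\alpha_F$ is linear in~$F$. Hence, $(1-\tau)F_\infty+\tau g_0$ is a Finsler metric for which the great circles are geodesics of length~$2\pi$. This proves~(2).

If $F=g_0$, the geodesics do not move, so $\Psi_t$ is the identity and $F_t=g_0$. The path $(F_t)_{0\le t\le\infty}$, followed by the segment from $F_\infty$ to~$g_0$, is the required strong deformation retraction.
\end{proof}

\begin{remark}
The geodesic flows of the metrics along the retraction are smooth free circle actions whose orbits project to embedded curves, and they join the geodesic flow of~$F$ to that of~$g_0$. So the deformation of circle actions in \cite[Theorem~1.3]{sab}, which is a step of the proof there, is a consequence here. The argument of~\cite{sab} is also stated for Zoll two-spheres whose geodesics bisect the round area. We have used the antipodal symmetry throughout and do not treat that variant.
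\end{remark}

\begin{thebibliography}{99}

\bibitem{alvarez} J.~C.~\'Alvarez Paiva, \emph{Symplectic geometry and Hilbert's fourth problem}, J. Differential Geom. 69 (2005), 353--378.

\bibitem{AB} J.~C.~\'Alvarez Paiva and G.~Berck, \emph{Finsler surfaces with prescribed geodesics}, arXiv:1002.0243.

\bibitem{ang88} S.~Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. 390 (1988), 79--96.

\bibitem{angI} S.~Angenent, \emph{Parabolic equations for curves on surfaces. I. Curves with $p$-integrable curvature}, Ann. of Math. 132 (1990), 451--483.

\bibitem{angS} S.~Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect.~A 115 (1990), 91--107.

\bibitem{BCS} D.~Bao, S.-S.~Chern and Z.~Shen, \emph{An introduction to Riemann--Finsler geometry}, Springer, 2000.

\bibitem{besse} A.~Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

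\bibitem{BCF} S.~Boussandel, R.~Chill and E.~Fa\v{s}angov\'a, \emph{Maximal regularity, the local inverse function theorem, and local well-posedness for the curve shortening flow}, Czechoslovak Math. J. 62 (2012), 335--346.

\bibitem{CMS} M.~Crampin, T.~Mestdag and D.~J.~Saunders, \emph{Hilbert forms for a Finsler metrizable projective class of sprays}, arXiv:1206.7021.

\bibitem{gage} M.~Gage, \emph{Curve shortening on surfaces}, Ann. Sci. \'Ecole Norm. Sup. 23 (1990), 229--256.

\bibitem{grayson} M.~Grayson, \emph{Shortening embedded curves}, Ann. of Math. 129 (1989), 71--111.

\bibitem{hsu} Y.-W.~Hsu, \emph{Curve shortening flow and smooth projective planes}, arXiv:1308.3537.

\bibitem{irwin} M.~C.~Irwin, \emph{On the stable manifold theorem}, Bull. London Math. Soc. 2 (1970), 196--198.

\bibitem{LM} C.~LeBrun and L.~J.~Mason, \emph{Zoll manifolds and complex surfaces}, J. Differential Geom. 61 (2002), 453--535.

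\bibitem{NS} E.~Nakhl\'e and S.~Sabourau, \emph{Deforming a Finsler metric on the two-torus to a flat Finsler metric with conjugate geodesic flows}, Ann. H. Lebesgue 7 (2024), 1131--1174.

\bibitem{sab} S.~Sabourau, \emph{Strong deformation retraction of the space of Zoll Finsler projective planes}, arXiv:1603.02129.

\bibitem{sturm} C.~Sturm, \emph{M\'emoire sur une classe d'\'equations \`a diff\'erences partielles}, J. Math. Pures Appl. 1 (1836), 373--444.

\end{thebibliography}

\end{document}
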